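\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cat}{\operatorname{cat}_0}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Evaluation fibrations and factorization through elliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\'elix and Lupton asked whether a map into a finite-dimensional space
factors through an elliptic space whenever its image in rational homotopy
is finite-dimensional. We show that the answer is negative for every
simply connected finite target that is not itself elliptic. By a second
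method, we show that it remains negative for embeddings of simply connected
complex projective manifolds.
\end{abstract}

\section{Introduction}

Let $f:X\to Y$ be a map of simply connected CW-complexes. Write $f_\#$ for
the induced map on rational homotopy groups and $\ell:Y\to Y_\Q$ for the
rationalization. We say that $f$ {\bf factors rationally} through a space
$E$ if $\ell\circ f$ is homotopic to a composition
$$X\longrightarrow E\longrightarrow Y_\Q .$$
This is so if either $f$ or $f_\Q$ factors through $E$ up to homotopy.

F\'elix and Lupton \cite{FL} proved that an evaluation map into a finite
nilpotent complex factors rationally through a finite product of odd
spheres. They then asked whether only the size of the image matters
\cite[Problem 5.4]{FL}: {\em if $Y$ is finite-dimensional and the image of
$f_\#$ is finite-dimensional, does $f$ factor through an elliptic space?}
Our first result settles this problem for all simply connected finite
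targets.

\begin{thm}\label{T:all}
Let $Y$ be a simply connected, rationally hyperbolic finite complex and let
$m\geq 1$. There is an $m$-connected finite complex $X$ and a map
$f:X\to Y$ such that
\begin{enumerate}
\item the image of $f_\#$ is one-dimensional;
\item if $f$ factors rationally through a connected space $E$, then
$\pi_n(E)\otimes\Q\neq0$ for infinitely many $n$.
\end{enumerate}
Hence, for a simply connected finite target, the answer is positive for all
maps exactly when the target is elliptic.
\end{thm}

Here is the idea. Hyperbolicity provides classes $\xi$ and $\gamma$ for which
none of the Whitehead products $[\xi,[\xi,\dots,[\xi,\gamma]\dots]]$
vanishes. We place $\gamma$ on the top cell of a product $S^k\times S^b$,
where the homotopy groups of $X$ do not see it. All these Whitehead products
reappear in the fibre of the evaluation fibration
$$\Omega^kY\longrightarrow \Map(S^k,Y)\stackrel{ev}{\longrightarrow}Y,$$
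and they lie in the image of $\Map(S^k,X)$. If $E$ is elliptic, then
$\Map(S^k,E)$ has too little rational homotopy to carry them.

\bigskip
One might hope to save the statement for maps of geometric origin. A
different obstruction shows that holomorphic maps do no better.

\begin{thm}\label{T:alg}
Embed $T=(\mathbb{CP}^1)^7$ in projective space by the Segre map. Let
$Y\subset T$ be a general hyperplane section, and let $X\subset Y$ be the
surface cut out by four more general hyperplanes. Then $X$ and $Y$ are simply
connected, and the inclusion $X\to Y$ has a $14$-dimensional image in rational
homotopy. It does not factor rationally through an elliptic space.
\end{thm}

The closest earlier work is the theorem of F\'elix and Lupton quoted above,
together with the theorem of F\'elix and Halperin \cite{FH} that the rational
Gottlieb groups of a simply connected finite complex have finite total
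dimension. We know of no earlier answer to the problem. Two cases with a
positive answer are given in Section \ref{SS:final}.

\section{Tools from rational homotopy theory}

We collect the published results that are used below. Our reference is
\cite{FHT}. Cohomology has rational coefficients.

\subsection{Category and ellipticity}

A simply connected space with finite-dimensional cohomology is
{\bf elliptic} if its total rational homotopy is finite-dimensional, and
{\bf rationally hyperbolic} otherwise. In both cases its rational
Lusternik--Schnirelmann category $\cat$ is finite. The first part of the
next statement is the mapping theorem of F\'elix and Halperin.

\begin{thm}[{\cite[Sections 28 and 32]{FHT}}]\label{T:map}
Let $F$ and $E$ be simply connected spaces of finite rational type.
\begin{enumerate}
\item If some map $F\to E$ is injective on rational homotopy groups, then
$\cat F\leq\cat E$.
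\item If $\cat F$ and $\dim\pi_*(F)\otimes\Q$ are finite, then $F$ is
elliptic.
\end{enumerate}
\end{thm}

\subsection{Engel elements}

Write $\ad_\xi=[\xi,\,\cdot\,]$ for the Whitehead product with $\xi$. A class
$\xi\in\pi_a(Y)\otimes\Q$ is an {\bf Engel element} if every class in
$\pi_*(Y)\otimes\Q$ is killed by some power of $\ad_\xi$. The following is a
consequence of the depth theorem of \cite{FHJLT}.

\begin{thm}[{\cite[Section 36]{FHT}}]\label{T:engel}
If $Y$ is a simply connected finite complex, then $\pi_a(Y)\otimes\Q$
contains a nonzero Engel element for only finitely many odd $a$.
\end{thm}

\begin{cor}\label{C:engel}
Let $Y$ be a simply connected, rationally hyperbolic finite complex. There are
classes $\xi\in\pi_a(Y)$ and $\gamma\in\pi_c(Y)$, with $a$ odd and with $a$
and $c$ as large as we wish, such that $\ad_\xi^j\gamma$ has infinite order
for all $j\geq0$.
\end{cor}

\begin{proof}
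There are infinitely many odd $a$ with $\pi_a(Y)\otimes\Q\ne0$. Otherwise some
connected cover of $Y$ would have nonzero rational homotopy concentrated in
even degrees. Its cohomology would be a nontrivial polynomial algebra, so its
category would be infinite, contrary to Theorem \ref{T:map}.

Theorem \ref{T:engel} now gives $\xi$ and $\gamma$ with $a$ large. Passing to
multiples makes them integral. To increase $c$, replace $\gamma$ by some
$\ad_\xi^j\gamma$.
\end{proof}

\subsection{The evaluation fibration}

Base the space $\Map(S^k,Y)$ of free maps at the constant map. Constant maps
define a section $s$ of $ev$, so the inclusion of the fibre $\Omega^kY$ is
injective on homotopy groups. For $n\geq2$ we obtain an injection
$$\pi_{n+k}(Y)=\pi_n(\Omega^kY)\longrightarrow\pi_n(\Map(S^k,Y)),
\qquad\beta\longmapsto\beta^\flat .$$
The next formula is the known computation of the brace product of this
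fibration, see \cite{KS}. We include the short proof.

\begin{lemma}\label{L:brace}
For $\xi\in\pi_a(Y)$, $a\geq2$, we have
$[s_*\xi,\beta^\flat]=\pm[\xi,\beta]^\flat$.
\end{lemma}

\begin{proof}
Up to sign, Whitehead products are adjoint to Samelson products
\cite[Chapter X]{W}. Replace $\Omega Y$ by an equivalent topological group
$G$. Then $\Omega\Map(S^k,Y)$ becomes $\Map(S^k,G)$ with the pointwise
product. Let $\bar\xi:S^{a-1}\to G$ and $\bar\beta:S^{n-1}\wedge S^k\to G$ be
the adjoints of $\xi$ and $\beta$. The left side corresponds to the map
$$(x,y)\longmapsto\Bigl(z\longmapsto
\bar\xi(x)\,\bar\beta(y,z)\,\bar\xi(x)^{-1}\,\bar\beta(y,z)^{-1}\Bigr).$$
As a function of $(x,y,z)$, this is the Samelson product of $\bar\xi$ and
$\bar\beta$.
\end{proof}

\section{Mapping spaces and proof of Theorem \ref{T:all}}

Let $\xi:S^a\to Y$ and $\gamma:S^{k+b}\to Y$ be based maps, where
$a,b,k\geq2$. Put
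$$Z=S^a\vee S^b,\qquad X=S^k\times Z.$$
Define $f:X\to Y$ on the two pieces of $X$ as the compositions
$$S^k\times S^a\longrightarrow S^a\stackrel{\xi}{\longrightarrow}Y,
\qquad
S^k\times S^b\longrightarrow S^k\wedge S^b\stackrel{\gamma}{\longrightarrow}Y.$$
Both are constant on $S^k\times\{*\}$, so $f$ is well defined.

\begin{prop}\label{P:main}
Suppose that $a$ is odd and that $\ad_\xi^j\gamma$ has infinite order for all
$j\geq 0$. Then the image of $f_\#$ is the line $\Q\xi$. If $f$ factors
rationally through a connected space $E$, then
$$\bigl(\pi_n(E)\oplus\pi_{n+k}(E)\bigr)\otimes\Q\neq0
\qquad\text{for all } n=b+j(a-1),\ j\geq0.$$
\end{prop}

\begin{proof}
We have $\pi_*(X)=\pi_*(S^k)\oplus\pi_*(Z)$. The map $f$ is constant on
$S^k\times\{*\}$. On $\{*\}\times Z$ it is the projection to $S^a$ followed by
$\xi$. Since $a$ is odd, $\pi_*(S^a)\otimes\Q$ is one-dimensional. This proves
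the first claim.

Consider the adjoint $\hat f:Z\to\Map(S^k,Y_\Q)$ of $\ell\circ f$. It sends
the classes $\iota_a$ and $\iota_b$ of the two spheres to $s_*\xi$ and
$\pm\gamma^\flat$. Let $w_j=\ad_{\iota_a}^j\iota_b\in\pi_n(Z)$, where
$n=b+j(a-1)$. Lemma \ref{L:brace} gives
$$\hat f_*(w_j)=\pm\bigl(\ad_\xi^j\gamma\bigr)^\flat ,$$
and this class has infinite order.

A rational factorization of $f$ gives a free homotopy from $\hat f$ to a
composition
$$Z\longrightarrow\Map(S^k,E)\longrightarrow\Map(S^k,Y_\Q).$$
So $w_j$ has infinite order in $\pi_n$ of the relevant component of
$\Map(S^k,E)$. All components of $\Omega^kE$ are homotopy equivalent. Hence
the evaluation fibration of $E$ gives, for this component, an exact sequence
$$\pi_{n+k}(E)\longrightarrow\pi_n(\Map(S^k,E))\longrightarrow\pi_n(E).$$
One of the two outer groups therefore has positive rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
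Take $\xi$ and $\gamma$ from Corollary \ref{C:engel} with $a>m$ and
$c\geq2m+2$. Put $k=m+1$ and $b=c-k$. Then $X=S^k\times(S^a\vee S^b)$ is
$m$-connected, and Proposition \ref{P:main} gives (1) and (2). For the last
assertion, note that a map into an elliptic space factors through its own
target.
\end{proof}

\begin{ex}
The rational homotopy Lie algebra of $S^3\vee S^4$ is free on the two
inclusions. Proposition \ref{P:main} thus gives an explicit counterexample
$$S^2\times(S^3\vee S^2)\longrightarrow S^3\vee S^4 .$$
\end{ex}

\begin{ex}
In Theorem \ref{T:all} the source can be taken to be a closed $m$-connected
manifold. Let $M$ be the boundary of a smooth regular neighbourhood of $X$ in
a Euclidean space of large dimension. By general position, the projection
$r:M\to X$ is highly connected and has a homotopy section. So $f\circ r$ has
the same image in homotopy as $f$, and a factorization of $f\circ r$ gives
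one of $f$.
\end{ex}

\section{A projective embedding with no elliptic factorization}

\subsection{The argument}

Let $T=(S^2)^m$. Denote by $T_j$ the set of points with at most $j$
coordinates different from the base point. This is the $2j$-skeleton of $T$.
Theorem \ref{T:alg} rests on two lemmas, proved in Section \ref{SS:lemmas}.

\begin{lemma}\label{L:skeleton}
A class in $\pi_n(T_j)$ that vanishes in $\pi_n(T)$ already vanishes in
$\pi_n(T_{j+1})$.
\end{lemma}

\begin{lemma}\label{L:onto}
Let $E$ be elliptic and let $p:E\to T_\Q$ be surjective on rational homotopy
groups. Then $p$ does not factor up to homotopy through a simply connected
space $W$ of finite rational type with $H^i(W)=0$ for all $i\geq2m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:alg}]
Here $m=7$. By the Lefschetz hyperplane theorem \cite[Section 7]{M}, the pair
$(T,Y)$ is $6$-connected and the pair $(T,X)$ is $2$-connected. Thus $X$ and
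$Y$ are simply connected, and each factor $S^2\subset T$ can be deformed into
$X$. It follows that $\pi_*(X)\to\pi_*(T)$ is surjective.

Since $\dim T_3=6$, the inclusion $T_3\to T$ deforms to a map
$\lambda:T_3\to Y$. Since $X$ has real dimension $4$, the inclusion $X\to T$
deforms to a map $\mu:X\to T_2$. The map $[X,Y]\to[X,T]$ is bijective, because
$4<6$. Hence the inclusion $X\to Y$ is homotopic to
$$X\stackrel{\mu}{\longrightarrow}T_2\longrightarrow T_3
\stackrel{\lambda}{\longrightarrow}Y .$$
By Lemma \ref{L:skeleton}, a class in $\pi_*(X)$ that vanishes in $T$ also
vanishes in $Y$. So the image of $\pi_*(X)$ in $\pi_*(Y)$ is isomorphic to
$\pi_*(T)$. Its rank is $14$.

Suppose that the inclusion factors rationally through an elliptic space $E$.
The composition $E\to Y_\Q\to T_\Q$ is then surjective on rational homotopy.
But $Y$ has real dimension $12<14$, which contradicts Lemma \ref{L:onto}.
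\end{proof}

\subsection{Proofs of the lemmas}\label{SS:lemmas}

The first proof uses the description of the homotopy fibre of $T_j\to T$ that
goes back to Porter \cite{P}.

\begin{proof}[Proof of Lemma \ref{L:skeleton}]
This homotopy fibre $\Phi_j$ consists of the $m$-tuples of paths in $S^2$
that start at the base point, with at most $j$ of them ending elsewhere. It
suffices to show that the inclusion $\Phi_j\to\Phi_{j+1}$ is null-homotopic.

Shrink the first path along itself to the constant path. During this homotopy
at most $j+1$ paths end away from the base point, and at its end at most $j$
do. Do the same with the second path, and so on. After $m$ steps we reach the
constant map without having left $\Phi_{j+1}$.
\end{proof}

The map $p$ in Lemma \ref{L:onto} may kill the top cohomology class of $T$.
We therefore treat this class as a map of modules, as in the theory of
Gorenstein spaces \cite{Gor}. For semifree modules and relative Sullivan
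models see \cite[Sections 6, 14 and 15]{FHT}.

\begin{proof}[Proof of Lemma \ref{L:onto}]
We may assume that all spaces are rational. The homotopy fibre $F$ of $p$ is
simply connected, and $\pi_*(F)\to\pi_*(E)$ is injective. By
Theorem \ref{T:map}, the graded vector space $U=H^*(F)$ is finite-dimensional.

\smallskip\noindent{\em Step 1: models.}
Suppose that $p$ factors as $E\to W\to T_\Q$. Let $B$ be the minimal model of
$T$, and model the two maps by relative Sullivan algebras
$$B\longrightarrow B\otimes\Lambda V\longrightarrow
B\otimes\Lambda V\otimes\Lambda V'.$$
There is a quasi-isomorphism
$$B\longrightarrow H=H^*(T)=\Q[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2).$$
Applying $H\otimes_B-$, we get unital maps of differential algebras
$$H\longrightarrow N\longrightarrow A .$$
The $H$-modules $N$ and $A$ are semifree. Moreover $H^*(N)=H^*(W)$ and
$H^*(\Q\otimes_HA)=U$.

Pass to the minimal semifree model of the $H$-module $A$. This gives an
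$H$-linear homotopy equivalence
$$\psi:A\longrightarrow M=(H\otimes U,d),\qquad d(U)\subset H^+\otimes U .$$
Since $1\in A$ is not exact, $\psi(1)=1\otimes u_0$ with $0\neq u_0\in U^0$.

Let $\omega=x_1\cdots x_m$. The line $I=\Q\omega$ is an ideal of $H$. We study
the map of differential $H$-modules
$$\sigma:I\longrightarrow H\longrightarrow N\longrightarrow A
\stackrel{\psi}{\longrightarrow}M,\qquad\sigma(\omega)=\omega\otimes u_0 .$$
Fix a semifree resolution $\varepsilon:R\to I$.

\smallskip\noindent{\em Step 2: $\sigma\varepsilon$ is null-homotopic.}
Let $J\subset N$ be the sum of $N^{\geq2m}$ and a complement to the cocycles
in $N^{2m-1}$. It is a differential submodule. It is acyclic because
$H^{\geq2m}(W)=0$, so $N\to N/J$ is a quasi-isomorphism. The composition
$R\to I\to N\to N/J$ is zero, since $\omega$ has degree $2m$. As $R$ is
semifree, $R\to N$ is null-homotopic. Hence so is $\sigma\varepsilon$.

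\smallskip\noindent{\em Step 3: $\sigma\varepsilon$ is not null-homotopic.}
By Poincar\'e duality, the $H$-module $H$ is a shift of $\Hom_\Q(H,\Q)$. Thus
$\Hom_H(-,H)$ preserves quasi-isomorphisms. The differential submodules
$H\otimes U^{\leq i}$ form a filtration of $M$, which is finite because
$\dim U<\infty$. It splits after forgetting differentials, and its quotients
are finite sums of shifts of $H$. By the five lemma, $\Hom_H(-,M)$ also
preserves quasi-isomorphisms. In particular
$$\varepsilon^*:\Hom_H(I,M)\longrightarrow\Hom_H(R,M)$$
is a quasi-isomorphism.

Evaluation at $\omega$ identifies $\Hom_H(I,M)$, up to a shift, with the
annihilator of $H^+$ in $M$. This annihilator is $\omega\otimes U$, and its
differential is zero because $\omega H^+=0$. The map $\sigma$ corresponds to
$\omega\otimes u_0\neq0$. Therefore $\sigma\varepsilon$ has nonzero cohomology
class, contradicting Step 2.
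\end{proof}

\subsection{Final remarks}\label{SS:final}

\begin{enumerate}
\item The source of a counterexample can be a wedge of spheres. For $m=3$,
Lemmas \ref{L:skeleton} and \ref{L:onto} apply to the inclusion of
$T_1=S^2\vee S^2\vee S^2$ in the $4$-dimensional complex $T_2$. Its image in
rational homotopy has dimension $6$, and it has no elliptic factorization.

\item If $X$ is a wedge of spheres and the finite complex $Y$ is coformal, the
answer is positive. The image of $f_\#$ is a finite-dimensional subalgebra of
the homotopy Lie algebra of $Y$. By coformality, its inclusion is realized by
a map $E\to Y_\Q$. The space $E$ is elliptic by Theorem \ref{T:map}, and
$\ell\circ f$ lifts to $E$ one sphere at a time.

\item If $f$ is a self-map of a simply connected finite complex $Y$ and $f_\#$
has finite-dimensional image, then some iterate of $f$ factors rationally
through an elliptic space. Let $\varphi$ represent $f$ on the minimal model
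$\Lambda V$. Fitting's lemma, applied in each degree, splits $\Lambda V$ as the
sum of the differential subalgebra $C=\bigcap_n\operatorname{im}\varphi^n$ and
the differential ideal $\bigcup_n\ker\varphi^n$. Being a retract of
$\Lambda V$, the algebra $C$ is minimal and has finite-dimensional cohomology.
It is finitely generated by the hypothesis on $f_\#$, so it is elliptic.

Let $e$ be the projection onto $C$. For large $n$, the maps $\varphi^n$ and
$\varphi^ne$ agree in degrees at most $\dim Y$. They are then homotopic, since
$\Lambda V$ has a quasi-isomorphic quotient that vanishes above this degree.

\item None of our counterexamples has $f_\#=0$. We do not know whether a map of
finite complexes that vanishes on all rational homotopy groups must factor
rationally through an elliptic space.
\end{enumerate}

\end{document}
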